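\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}

\begin{document}

\title[Exponential B-splines and distribution spaces]{Exponential B-splines and the structure of distribution spaces associated to translation-invariant Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46F05. Secondary 46E10, 41A15}
\keywords{Structural theorems for distributions; Translation-invariant Banach spaces; Convolution averages; Exponential B-splines}

\begin{abstract}
We give a short and self-contained proof of the structural theorem of Dimovski, Pilipovi\'{c}, and Vindas for the distribution space $\D'_{E'_{\ast}}$ associated to a translation-invariant Banach space $E$. The parametrix method and the three factorization theorems behind the original proof are replaced by one exponential B-spline and a Neumann series. This represents each $f\in\D'_{E'_{\ast}}$ by a single term, $f=Q(u\ast g)$, where $Q$ is a differential operator, $u$ is a compactly supported spline, and $g\in E'$. All assertions of the theorem can be read off from this formula.
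\end{abstract}

\maketitle

\section{Introduction}

Many spaces of distributions can be described both by the size of their regularizations and by representations as sums of derivatives. The model is Schwartz' theorem \cite[Chap.~VI]{S}: the convolutions of $f$ with all test functions lie in $L^{p}$ if and only if $f$ is a finite sum of derivatives of $L^{p}$ functions. Dimovski, Pilipovi\'{c}, and Vindas \cite[Thm.~3]{dpv} extended this result to the dual $\D'_{E'_{\ast}}$ of the test function space $\D_{E}$ of any translation-invariant Banach space of tempered distributions $E$. They also showed that the summands can be taken to be continuous functions of controlled growth from the convolution module $E'_{\ast}=L^{1}_{\check{\omega}}\ast E'$. Their theorem underlies the study of boundary values in \cite{dpvII}.

The proof in \cite{dpv} first establishes the embeddings $\Sw\hookrightarrow E\hookrightarrow\Sw'$ and then applies a parametrix of the iterated Laplacian in two rounds. It also calls on three factorization theorems. The Rubel--Squires--Taylor theorem $\D=\operatorname{span}(\D\ast\D)$ \cite{rst} turns a regularization of $f$ into a sum of convolution products. The Cohen--Hewitt theorem \cite[\S 32]{HR} shows that such a sum is again a product. Miyazaki's identity $\Sw=\Sw\ast\Sw$ \cite{Miyazaki} enters in the reflexive case. Later versions of the theorem, for ultradistributions, rely on parametrices as well \cite{dppv} or, for spaces that are also modulation invariant, on the short-time Fourier transform \cite{Neyt}.

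This article proves the full theorem without any of these tools. The starting point is that $\beta(t)=e^{-\lambda t}\mathbf{1}_{[0,a]}(t)$ satisfies
\begin{equation}\label{eq:beta}
\beta'+\lambda\beta=\delta-e^{-\lambda a}\delta_{a}.
\end{equation}
For large $\lambda$, convolution with the right-hand side is a small perturbation of the identity on a given translation-invariant Banach space, and is therefore invertible there. Convolution powers of $\beta$ can thus do the work of a fundamental solution while keeping compact support. No remainder term appears, so $f$ is represented by one term and no sums of products have to be factorized. Apart from the calculus of distributions, we need only the closed graph theorem, the Banach--Steinhaus theorem and, in the reflexive case, the weak compactness of the unit ball.

Several ingredients have a history. The passage from test functions to functions of finite smoothness (Lemma \ref{lem:finite}) is Schwartz' argument, and is also used in \cite{dpv}. The convolution powers of $\beta$ are the well-known exponential B-splines, see Unser and Blu \cite{UB}, and the operator form of (\ref{eq:beta}) is a basic identity of semigroup theory \cite[Chap.~II, \S 1]{EN}. One-term representations obtained from decaying fundamental solutions of noncompact support occur in the work of Pilipovi\'{c}, Prangoski, and Vindas \cite{ppv}; compare also Gimperlein and Kr\"{o}tz \cite{GK} for Lie groups. Our contribution is to invert the difference operator on the Banach space itself. We then only convolve $f$ with compactly supported distributions, and need no information on its growth.

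The plan is the following. After fixing the notation, we derive in Section \ref{sec:E} the few facts about $E$ and $E'$ that are required. Section \ref{sec:main} contains the spline representation and the structural theorem. In Section \ref{sec:tempered} we recover the embeddings $\Sw\hookrightarrow E\hookrightarrow\Sw'$ as a consequence.

\section{Notation}

All spaces are over $\R^{n}$. We write $\D_{K}$ for the test functions supported in the compact set $K$, $C_{c}$ for the continuous functions of compact support, and $p_{N}(\psi)=\max_{|\alpha|\leq N}\sup|\psi^{(\alpha)}|$. Translation and reflection are $T_{h}g=g(\,\cdot+h)$ and $\check{g}=g(-\,\cdot)$. We fix a nonnegative $\rho\in\D$ of integral $1$ supported in the unit ball, and put $\rho_{\varepsilon}=\varepsilon^{-n}\rho(\cdot/\varepsilon)$. The arrow $\hookrightarrow$ denotes a continuous inclusion with dense range.

A \emph{Banach space of distributions} is a Banach space $X$ continuously included in $\D'$. It is \emph{translation-invariant} if $T_{h}X\subseteq X$ for all $h$. In that case each $T_{h}$ is bounded on $X$ by the closed graph theorem.

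For a positive measurable weight $\omega$, the spaces $L^{1}_{\omega}$ and $L^{\infty}_{\omega}$ have the norms $\|v\|_{1,\omega}=\|v\omega\|_{L^{1}}$ and $\|v\|_{\infty,\omega}=\|v/\omega\|_{L^{\infty}}$. Moreover,
\begin{align*}
UC_{\omega}&=\{v\in L^{\infty}_{\omega}:\ \|T_{h}v-v\|_{\infty,\omega}\to0 \mbox{ as } h\to0\},\\
C_{\omega}&=\{v\in C(\R^{n}):\ v(x)/\omega(x)\to0 \mbox{ as } |x|\to\infty\}.
\end{align*}

\section{On translation-invariant Banach spaces and their duals}\label{sec:E}

Throughout, $E$ is a Banach space subject to the hypotheses of \cite{dpv}:
\begin{itemize}
\item[$(a)$] $\D\hookrightarrow E\hookrightarrow\D'$.
\item[$(b)$] $E$ is translation-invariant.
\item[$(c)$] For each $\varphi\in E$, the function $h\mapsto\|T_{h}\varphi\|_{E}$ is bounded by a polynomial.
\end{itemize}
Its growth function is $\omega(h)=\|T_{-h}\|_{L(E)}$.

By $(c)$ and the Banach--Steinhaus theorem, $\omega$ is locally bounded. The map $h\mapsto T_{h}\varphi\in E$ is continuous for $\varphi\in\D$, hence by density for every $\varphi\in E$. In particular $\omega$ is measurable, as a supremum of continuous functions. For $w\in C_{c}$ and $\varphi\in E$ we have
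\begin{equation}\label{eq:int}
w\ast\varphi=\int_{\R^{n}}w(y)\,T_{-y}\varphi\,dy\in E,\qquad \|w\ast\varphi\|_{E}\leq\|w\|_{1,\omega}\|\varphi\|_{E}.
\end{equation}
Indeed, the integral exists as an $E$-valued Riemann integral, and evaluation at test functions identifies it with $w\ast\varphi$. It follows that $\rho_{\varepsilon}\ast\varphi\to\varphi$ in $E$ as $\varepsilon\to0^{+}$.

By $(a)$, the dual $E'$ is the Banach space of those distributions that are bounded on $\D$ for the norm of $E$. It is translation-invariant by $(b)$. For $w\in L^{1}_{\check{\omega}}$ and $g\in E'$, the formula
\begin{equation}\label{eq:dual}
\langle w\ast g,\varphi\rangle=\int_{\R^{n}}w(y)\langle g,T_{y}\varphi\rangle\,dy,\qquad\varphi\in E,
\end{equation}
defines an element $w\ast g\in E'$ of norm at most $\|w\|_{1,\check{\omega}}\|g\|_{E'}$. When $w\in C_{c}$, the right-hand side equals $\langle g,\check{w}\ast\varphi\rangle$ by (\ref{eq:int}), so $w\ast g$ is the usual convolution of distributions. As in \cite{dpv}, we set
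$$
E'_{\ast}=L^{1}_{\check{\omega}}\ast E'=\{w\ast g:\ w\in L^{1}_{\check{\omega}},\ g\in E'\}\subseteq E'.
$$
We shall not need to know that this set is closed, or even that it is a vector space.

\begin{lemma}\label{lem:coef}
Let $g\in E'$ and let $u\in C_{c}$ satisfy $\check{u}\in E$. Then $u\ast g\in E'_{\ast}\cap UC_{\omega}$. If $E$ is reflexive, then also $u\ast g\in C_{\omega}$.
\end{lemma}

\begin{proof}
Since $C_{c}\subset L^{1}_{\check{\omega}}$, we have $u\ast g\in E'_{\ast}$. The function $F(x)=\langle g,T_{-x}\check{u}\rangle$ is continuous. By (\ref{eq:int}), $\int F\varphi=\langle g,\varphi\ast\check{u}\rangle=\langle u\ast g,\varphi\rangle$ for $\varphi\in\D$, so that $F=u\ast g$. The estimates
$$
|F(x)|\leq\omega(x)\|g\|_{E'}\|\check{u}\|_{E},\qquad
|F(x+h)-F(x)|\leq\omega(x)\|g\|_{E'}\|T_{-h}\check{u}-\check{u}\|_{E}
$$
show that $F\in UC_{\omega}$.

Suppose that $E$ is reflexive and $|x_{k}|\to\infty$. The sequence $T_{-x_{k}}\check{u}/\omega(x_{k})$ is bounded in $E$, hence relatively weakly compact. Its supports leave every compact set, so it tends to $0$ in $\D'$, and $0$ is its only weak cluster point. It is therefore weakly null, which gives $F(x_{k})/\omega(x_{k})\to0$.
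\end{proof}

\section{The structural theorem}\label{sec:main}

\subsection{Representation by splines}

This subsection concerns arbitrary Banach spaces of distributions. We begin with Schwartz' observation.

\begin{lemma}\label{lem:finite}
Let $X$ be a Banach space of distributions and let $f\in\D'$ satisfy $f\ast\D\subseteq X$. There is $N$ such that $f\ast u\in X$ for every $u\in C^{N}(\R^{n})$ supported in $[-1,1]^{n}$.
\end{lemma}

\begin{proof}
Put $K=[-2,2]^{n}$. The map $\D_{K}\to X$, $\psi\mapsto f\ast\psi$, has closed graph because it is continuous into $\D'$. Hence $\|f\ast\psi\|_{X}\leq Cp_{N}(\psi)$ on $\D_{K}$ for some $C$ and $N$. For $u$ as stated and $\varepsilon<1$, we have $\rho_{\varepsilon}\ast u\in\D_{K}$, and $p_{N}(\rho_{\varepsilon}\ast u-u)\to0$ as $\varepsilon\to0^{+}$. Thus $f\ast(\rho_{\varepsilon}\ast u)$ converges in $X$. Its limit in $\D'$ is $f\ast u$.
\end{proof}

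The next lemma is our substitute for a parametrix.

\begin{lemma}\label{lem:spline}
Let $X$ be a translation-invariant Banach space of distributions and let $m\geq2$. There are $u\in C^{m-2}(\R^{n})$ supported in $[0,1]^{n}$ and a differential operator $P$ with constant coefficients such that convolution with $\mu=Pu$ maps $X$ bijectively onto itself.
\end{lemma}

\begin{proof}
Put $a=1/m$ and let $e_{1},\dots,e_{n}$ be the standard basis of $\R^{n}$. Choose $\lambda>0$ so that $e^{-\lambda a}\|T_{-ae_{j}}\|_{L(X)}<1$ for all $j$. Let $B$ be the $m$-fold convolution power of $\beta(t)=e^{-\lambda t}\mathbf{1}_{[0,a]}(t)$. It is supported in $[0,1]$, and $B\in C^{m-2}(\R)$ because its Fourier transform is $O((1+|\xi|)^{-m})$. Take
$$
u(x)=B(x_{1})\cdots B(x_{n}),\qquad P=\prod_{j=1}^{n}(\partial_{j}+\lambda)^{m}.
$$
By (\ref{eq:beta}), convolution with $Pu$ is the operator $\prod_{j=1}^{n}(I-e^{-\lambda a}T_{-ae_{j}})^{m}$. Each factor is invertible on $X$ by the Neumann series.
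\end{proof}

\begin{proposition}\label{prop:rep}
Let $X$ be a translation-invariant Banach space of distributions with $X\ast\D\subseteq X$, and let $f\in\D'$ satisfy $f\ast\D\subseteq X$. For every sufficiently large $m$, with $u$ and $P$ from Lemma \ref{lem:spline}, there is $g\in X$ such that
\begin{equation}\label{eq:rep}
f=P^{2}(u\ast g).
\end{equation}
\end{proposition}

\begin{proof}
For large $m$, Lemma \ref{lem:finite} gives $u\ast f\in X$. By Lemma \ref{lem:spline}, some $g\in X$ solves $\mu\ast\mu\ast g=u\ast f$. Since $u$ and $\mu=Pu$ have compact support,
$$
\mu\ast P^{2}(u\ast g)=P(\mu\ast\mu\ast g)=P(u\ast f)=\mu\ast f.
$$
So $r=f-P^{2}(u\ast g)$ satisfies $\mu\ast r=0$. For every $\psi\in\D$, the distribution $r\ast\psi=f\ast\psi-g\ast(u\ast P^{2}\psi)$ belongs to $X$, where convolution with $\mu$ is injective. Hence $r\ast\psi=0$ for all $\psi\in\D$, that is, $r=0$.
\end{proof}

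\subsection{The spaces $\D_{E}$ and $\D'_{E'_{\ast}}$}

The space $\D_{E}$ is formed by the tempered distributions whose derivatives of all orders lie in $E$, with the norms $\|\varphi\|_{E,N}=\max_{|\alpha|\leq N}\|\varphi^{(\alpha)}\|_{E}$. Its dual is denoted by $\D'_{E'_{\ast}}$. From (\ref{eq:int}) we get
\begin{equation}\label{eq:smooth}
\|\psi\ast\varphi\|_{E,N}\leq\|\varphi\|_{E}\max_{|\alpha|\leq N}\|\psi^{(\alpha)}\|_{1,\omega},\qquad\psi\in\D,\ \varphi\in E.
\end{equation}
Each $\varphi\in\D_{E}$ is the limit of $\rho_{\varepsilon}\ast\varphi$ in all these norms. By (\ref{eq:smooth}), $\rho_{\varepsilon}\ast\varphi$ is in turn the limit of the test functions $\rho_{\varepsilon}\ast\varphi_{k}$, where $\varphi_{k}\in\D$ and $\varphi_{k}\to\varphi$ in $E$. Therefore $\D\hookrightarrow\D_{E}$, and $\D'_{E'_{\ast}}$ is a subspace of $\D'$.

We come to the structural theorem. Conditions $(i)$--$(v)$ and the last assertion make up \cite[Thm.~3]{dpv}, while $(vi)$ is the one-term representation.

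\begin{theorem}\label{th:main}
For $f\in\D'$, each of these conditions implies all the others:
\begin{itemize}
\item[$(i)$] $f\in\D'_{E'_{\ast}}$.
\item[$(ii)$] $f\ast\D\subseteq E'$.
\item[$(iii)$] $f\ast\D\subseteq E'_{\ast}$.
\item[$(iv)$] $f$ is a finite sum $\sum_{\alpha}g_{\alpha}^{(\alpha)}$ with all $g_{\alpha}\in E'$.
\item[$(v)$] $f$ is a finite sum $\sum_{\alpha}f_{\alpha}^{(\alpha)}$ with all $f_{\alpha}\in E'_{\ast}\cap UC_{\omega}$.
\item[$(vi)$] $f=Q(u\ast g)$ for some differential operator $Q$ with constant coefficients, some $g\in E'$, and some $u\in C_{c}$ with $\check{u}\in E$.
\end{itemize}
For reflexive $E$, the $f_{\alpha}$ in $(v)$ can be taken in $E'\cap C_{\omega}$.
\end{theorem}

\begin{proof}
The implications $(iii)\Rightarrow(ii)$ and $(v)\Rightarrow(iv)$ hold because $E'_{\ast}\subseteq E'$.

$(iv)\Rightarrow(i)$. The functional $\varphi\mapsto\sum_{\alpha}(-1)^{|\alpha|}\langle g_{\alpha},\varphi^{(\alpha)}\rangle$ is continuous on $\D_{E}$ and extends $f$.

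$(i)\Rightarrow(ii)$. There are $C$ and $N$ such that, for $\psi,\varphi\in\D$,
$$
|\langle f\ast\psi,\varphi\rangle|=|\langle f,\check{\psi}\ast\varphi\rangle|\leq C\|\check{\psi}\ast\varphi\|_{E,N}.
$$
By (\ref{eq:smooth}), this is at most $C_{\psi}\|\varphi\|_{E}$. Hence $f\ast\psi\in E'$.

$(ii)\Rightarrow(vi)$. Proposition \ref{prop:rep} applies to $X=E'$ and gives (\ref{eq:rep}) for all large $m$. Lemma \ref{lem:finite}, applied to the distribution $\delta$ and the space $E$, shows that $\check{u}\in E$ for all large $m$. Take $Q=P^{2}$.

$(vi)\Rightarrow(iii)$. For $\psi\in\D$,
\begin{equation}\label{eq:product}
f\ast\psi=(u\ast Q\psi)\ast g\in L^{1}_{\check{\omega}}\ast E'=E'_{\ast}.
\end{equation}

$(vi)\Rightarrow(v)$. Write $Q=\sum_{\alpha}c_{\alpha}\partial^{\alpha}$ and put $f_{\alpha}=u\ast(c_{\alpha}g)$. By Lemma \ref{lem:coef}, $f_{\alpha}\in E'_{\ast}\cap UC_{\omega}$, and also $f_{\alpha}\in C_{\omega}$ when $E$ is reflexive.
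\end{proof}

\section{Relation with $\Sw$ and $\Sw'$}\label{sec:tempered}

The proof of Theorem \ref{th:main} is complete, and it has made no use of the embeddings of \cite[Thm.~1]{dpv}. They now follow, together with the tempered form of the theorem that is noted in \cite{dpv}.

\begin{corollary}
There are $M,\tau>0$ such that $\omega(h)\leq M(1+|h|)^{\tau}$, and $\Sw\hookrightarrow E\hookrightarrow\Sw'$. Furthermore, Theorem \ref{th:main} remains true with $\Sw'$ and $\Sw$ in place of $\D'$ and $\D$.
\end{corollary}

\begin{proof}
If the bound failed, there would be points $h_{k}$ with $\omega(h_{k})>k(1+|h_{k}|)^{k}$. The operators $(1+|h_{k}|)^{-k}T_{-h_{k}}$ would then be unbounded in norm but, by $(c)$, pointwise bounded, which is impossible.

Condition $(v)$ now shows that $\D'_{E'_{\ast}}\subseteq\Sw'$, and in particular $E'\subseteq\Sw'$. For $w\in\Sw\subset L^{1}_{\check{\omega}}$, the product (\ref{eq:dual}) is the usual convolution of $w$ with a tempered distribution. So (\ref{eq:product}) holds for all $\psi\in\Sw$, which proves the last assertion.

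Since $E'\subseteq\Sw'$, a subset of $\D$ that is bounded in $\Sw$ is weakly bounded in $E$, hence bounded there. The inclusion $\D\to E$ is thus continuous for the metrizable topology induced by $\Sw$, and extends to $\Sw\hookrightarrow E$. For $\varphi\in E$ and $\psi\in\D$ we have $(\varphi\ast\psi)(x)=\langle T_{x}\varphi,\check{\psi}\rangle=O((1+|x|)^{\tau})$. Proposition \ref{prop:rep} with $X=L^{\infty}_{(1+|\cdot|)^{\tau}}$ shows that $\varphi$ is tempered. Finally, each $\psi\in\Sw$ acts on $E$ as a pointwise limit of a sequence of test functions, hence continuously. The unit ball of $E$ is therefore bounded in $\Sw'$, and $E\hookrightarrow\Sw'$.
\end{proof}

\begin{remark}
In Sections \ref{sec:E} and \ref{sec:main}, hypothesis $(c)$ served only to make $\omega$ locally bounded. This already follows from $(a)$ and $(b)$. Indeed, $\omega$ is the supremum of the continuous functions $h\mapsto\|T_{-h}\varphi\|_{E}$ over $\varphi\in\D$ with $\|\varphi\|_{E}\leq1$. By Baire's theorem it is bounded on some ball, and by submultiplicativity on every translate of that ball. Theorem \ref{th:main} thus holds without $(c)$, with $\D_{E}$ defined inside $\D'$. This covers, for instance, $L^{p}$ spaces with exponential weights, $1\leq p<\infty$.
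\end{remark}

\end{document}
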